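\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\EE{\mathcal{E}}
\def\DD{\mathcal{D}}
\def\PP{\mathcal{P}}
\def\ZZ{\mathcal{Z}}
\def\AAA{\mathcal{A}}
\def\Sol{\mathrm{Sol}}
\def\Ker{\mathrm{Ker}}
\def\tr{\mathrm{tr}}
\def\sfl{\mathrm{sf}}
\def\ind{\mathrm{ind}}
\def\dd{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Positivity of the Rarita-Schwinger gauge field\\ on arbitrary Ricci-flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

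\begin{abstract}
We determine when the Rarita-Schwinger gauge field of linearised pure supergravity has a positive definite inner product, a classification problem left open by Hack and Schenkel. The background is any globally hyperbolic Ricci-flat spin spacetime, and the Cauchy surface need not be complete. We compute the radical of the inner product in terms of parallel spinors, and its negative index in terms of the spectral flow of a Dirac operator on closed surfaces of codimension two. On compact Cauchy surfaces, positivity is equivalent to the absence of parallel spinors. On non-compact ones, in spacetime dimension at least four, it is equivalent to the absence of zero modes of this Dirac operator other than those coming from parallel spinors. As applications, we show that positivity always holds locally, that it can fail on a complete non-compact Cauchy surface, and that the negative index is infinite on negative mass Schwarzschild spacetime.
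\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:intro}Introduction}

The algebraic quantization of a linear field theory on a curved spacetime starts from a vector space of observables with a bilinear form. For fermions this form prescribes the anticommutators of hermitian fields, so it has to be non-negative if there is to be any Hilbert space representation. The Dirac field meets this requirement on every background, whereas fields of higher spin in general do not, see e.g.~\cite{BG}. Hack and Schenkel \cite{HS} extended the algebraic framework to linear gauge theories and associated an inner product space $(\EE,\tau)$ of gauge invariant observables to the Rarita-Schwinger field of linearised pure $N=1$ supergravity, on any globally hyperbolic Ricci-flat spin spacetime. In \cite[Theorem 6.1]{HS} they proved that $\tau$ is positive definite whenever a certain gauge can be reached. They verified this for asymptotically flat Cauchy surfaces and for compact Cauchy surfaces whose induced Dirac operator is invertible. They also found a flat torus on which $\tau$ is indefinite, and they left open the classification of the Cauchy surfaces for which positivity holds. A Hilbert space framework for the classical equation, also based on gauge fixing, had been set up earlier by Mason and Nicolas \cite{MN}. Later, Wrochna and Zahn \cite{WZ} related the construction of \cite{HS} to the BRST formalism and gave a general criterion for non-degeneracy, which is conditional on a generalised Poincar\'e duality. To our knowledge, neither a characterisation of positivity nor a count of the negative directions has been available.

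The aim of this paper is to solve this classification problem. Let $\Sigma$ be any smooth spacelike Cauchy surface. We show that the radical of $\tau$ consists of the spinors which are parallel near infinity in $\Sigma$, modulo the globally parallel ones. We then compute the negative index $\kappa$ of $\tau$, i.e.~the supremum of the dimensions of its negative definite subspaces. For non-compact $\Sigma$ and even spacetime dimension $D$ the result reads
\begin{equation}\label{eqn:intro}
\kappa=\lim_{j\to\infty}\Big(\dim\PP(\Omega_j)+\tfrac12\big(\eta(B_j)-\dim\Ker B_j\big)\Big)~.
\end{equation}
Here $\Omega_j$ is any exhaustion of $\Sigma$ by compact domains, $\PP(\Omega_j)$ is the space of parallel spinors on $\Omega_j$, and $\eta(B_j)$ is the eta invariant of an explicit Dirac operator $B_j$ on $\partial\Omega_j$. In a version valid for all $D$, the second summand is replaced by a spectral flow. From this formula we deduce, for $D\geq4$, that $\tau$ is positive definite if and only if all zero modes on boundaries of domains without holes come from parallel spinors. For complete $\Sigma$ we find that $\kappa$ is at most the dimension of the space of square-integrable parallel spinors, with equality if $\Sigma$ is compact. These statements form Theorem \ref{theo:main}. The two classes of positive examples in \cite{HS} are special cases, and the asymptotically flat one survives with much weaker fall-off conditions.

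Several of our tools come from the positive energy theorem, whose relation to supergravity goes back to Deser and Teitelboim \cite{DT}. We use Witten's identity \cite{Witten,PT}, the chirality operator on the boundary from \cite{GHHP}, and spectral boundary conditions in the spirit of Hijazi, Montiel and Zhang \cite{HMZ}. It is known that solutions of Witten's equation on a closed Cauchy surface are parallel \cite{Szabados,AG}, so in the compact case the new statements are the necessity of the condition and the value of $\kappa$. The main new step is to identify the negative index of $\tau$ with the dimension of the cokernel of a boundary value problem. It thereby becomes a quantity which can be computed when no good gauge exists.

The paper is organised as follows. Section \ref{sec:notation} fixes the notation and introduces the boundary operator. In Section \ref{sec:cauchy} we describe $(\EE,\tau)$ by Cauchy data, and in Section \ref{sec:index} we compute the negative index of a compact domain. Section \ref{sec:positivity} contains the classification and examples. A geometric construction is deferred to Appendix \ref{app:graphs}.

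%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:notation}Notation and preliminaries}

We use the conventions of \cite{HS}. Thus $(M,g)$ is a connected, oriented and time-oriented globally hyperbolic Ricci-flat spacetime with a spin structure, of signature $(-,+,\dots,+)$ and dimension $D=d+1\geq3$, with $D\bmod 8\in\{2,3,4\}$. Spinors are Majorana spinors, all vector spaces are real, and $\{\gamma^\mu,\gamma^\alpha\}=2g^{\mu\alpha}$. Multiple indices on $\gamma$ denote antisymmetrised products. Smooth and compactly supported smooth sections are denoted by $\Gamma^\infty$ and $\Gamma_0^\infty$.

The \textit{Rarita-Schwinger gauge field} is a spinor-valued one-form $\psi$, or equivalently $\Psi_\mu:=\psi_\mu-\frac1{D-2}\gamma_\mu\gamma^\alpha\psi_\alpha$. Its equation of motion operator is
\begin{equation}\label{eqn:P}
(P\psi)^\mu=\slashed\nabla\psi^\mu-\gamma^\mu\nabla^\alpha\psi_\alpha=\gamma^{\mu\alpha\beta}\nabla_\alpha\Psi_\beta~.
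\end{equation}
Let $\Sol$ be the space of smooth solutions of spacelike compact support. Let $\mathcal G$ be the space of fields with $\Psi=\nabla\epsilon$, where the spinor $\epsilon$ has spacelike compact support. We need the following facts, which are Example 3.10 and Theorems 3.12 (i), 5.2 and 6.1 (i) in \cite{HS}.

\begin{theo}\label{theo:HS}
The field $\Psi=\nabla\epsilon$ is a solution for every smooth spinor $\epsilon$, and $\nabla^\mu\slashed\nabla\psi_\mu=\slashed\nabla\nabla^\mu\psi_\mu$ for every $\psi$. The space $(\EE,\tau)$ is isomorphic to $\Sol/\mathcal G$, with the symmetric form given on any smooth spacelike Cauchy surface $\Sigma$ by
\begin{equation}\label{eqn:tau}
\tau(\psi,\psi)=\int_\Sigma\Big(\psi_\mu^\dagger\psi^\mu-\frac1{D-2}\,|\gamma^\mu\psi_\mu|^2\Big)~.
\end{equation}
\end{theo}

The theory is of \textit{positive type} if $\tau$ is positive definite. Equivalently, both the negative index $\kappa$ and the radical of $\tau$ vanish. If $\kappa>0$, the anticommutation relations have no Hilbert space representation \cite[Remark 4.8]{HS}. If $\kappa=0$, the quotient of $\EE$ by the radical is a pre-Hilbert space and has a CAR-representation.

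From now on we fix a smooth spacelike Cauchy surface $\Sigma$, with induced metric $h$, future unit normal $n$ and second fundamental form $k=\nabla n$. Indices $i,j,l$ refer to an orthonormal frame of $\Sigma$. The restriction $S$ of the spinor bundle to $\Sigma$ carries the Euclidean product $\ip{\chi}{\epsilon}=\chi^\dagger\epsilon$. The $\gamma^i$ are symmetric and $\gamma(n)$ is skew-symmetric. We write $(\,\cdot\,,\cdot\,)$ and $\|\cdot\|$ for $L^2$-products and norms. The spacetime connection restricts to
\begin{equation}\label{eqn:sen}
\nabla_X=\nabla^\Sigma_X+\tfrac12\gamma(n)\gamma(kX)~,
\end{equation}
where $\nabla^\Sigma$ is the metric spin connection of $h$. On $\Sigma$, the word \textit{parallel} always refers to $\nabla$, and $\PP(U)$ is the space of parallel sections over $U\subseteq\Sigma$. We denote by $\PP_\infty$ the space of sections which are defined and parallel outside a compact set, two of them being identified if they agree outside a larger compact set. The Witten operator
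\begin{equation}
\DD:=\gamma^i\nabla_i=\gamma^i\nabla_i^\Sigma-\tfrac12(\tr\,k)\,\gamma(n)
\end{equation}
is elliptic and formally skew-adjoint. For sections of $T^*\Sigma\otimes S$ we set $\tr\,\Psi:=\gamma^i\Psi_i$ and $(J\Psi)^i:=-\gamma^{ij}\Psi_j$, and we define
\begin{equation}\label{eqn:q}
q(\Phi,\Psi):=(\Phi,\Psi)-(\tr\,\Phi,\tr\,\Psi)=(\Phi,J\Psi)~,\qquad C\Psi:=\tfrac12\gamma^{ij}(\dd^\nabla\Psi)_{ij}~.
\end{equation}
The symmetric endomorphism $J$ has eigenvalues $1$ and $1-d$, so it is invertible. For a spinor $\chi$, the one-form $(\gamma\chi)_i:=\gamma_i\chi$ satisfies
\begin{equation}\label{eqn:gammachi}
q(\gamma\chi,\Phi)=(1-d)\,(\chi,\tr\,\Phi)~,\qquad q(\gamma\chi,\gamma\chi)=d(1-d)\,\|\chi\|^2~.
\end{equation}
Contracting \eqref{eqn:P} with $n$ gives
\begin{equation}\label{eqn:constraint}
n_\mu(P\psi)^\mu\big|_\Sigma=\gamma(n)\,C\Psi~,
\end{equation}
where on the right $\Psi$ is pulled back to $\Sigma$. In particular $C\circ\nabla=0$, by Theorem \ref{theo:HS}.

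\begin{defi}\label{def:domain}
A \textit{domain} is a compact connected $d$-dimensional submanifold $\Omega\subset\Sigma$ with smooth non-empty boundary. It is \textit{full} if no component of $\Sigma\setminus\Omega$ is relatively compact. With $\nu$ the outer unit normal of $F=\partial\Omega$ and the index $a$ running over an orthonormal frame of $F$, the \textit{boundary operator} is
\begin{equation}
B:=-\gamma(\nu)\gamma^a\nabla_a:\Gamma^\infty(S|_F)\to\Gamma^\infty(S|_F)~.
\end{equation}
\end{defi}

Parallel sections over the interior $\mathring\Omega$ extend to $F$ by parallel transport, and restriction to $F$ embeds $\PP(\Omega)$ into $\Ker B$.

Let $\nabla^F$ be the spin connection of $F$, for which $\gamma(n)$ and $\gamma(\nu)$ are parallel, and set $\slashed D_F:=-\gamma(\nu)\gamma^a\nabla^F_a$. Let $H$ be the mean curvature of $F$, normalised to be $d-1$ for the Euclidean unit ball. Then $\theta_\pm:=H\pm\tr_Fk$ are the expansions of $F$ along the null normals $\nu\pm n$. We also need the one-form $\omega:=k(\nu,\cdot\,)|_{TF}$, the symmetric involution $\rho:=\gamma(n)\gamma(\nu)$ and the projections $p_\pm:=\frac12(1\pm\rho)$. Inserting \eqref{eqn:sen} and $\nabla_X^\Sigma=\nabla_X^F+\frac12\gamma(\nabla^\Sigma_X\nu)\gamma(\nu)$ into the definition of $B$ yields
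\begin{equation}\label{eqn:Bsplit}
B=B_0-\tfrac12\big(\theta_+p_++\theta_-p_-\big)~,\qquad B_0:=\slashed D_F+\tfrac12\gamma(n)\gamma(\omega)~.
\end{equation}
Thus $B$ is elliptic and self-adjoint. Both summands of $B_0$ anticommute with $\rho$, while $\slashed D_F$ and $\rho$ anticommute with $\gamma(\nu)$.

The next lemma is Witten's identity in the form we need.

\begin{lem}\label{lem:witten}
One has $C=\nabla^*J$, where $\nabla^*$ is the formal adjoint of $\nabla$. For every domain $\Omega$ and all $\epsilon,\zeta$ in the Sobolev space $H^1(\Omega)$,
\begin{equation}\label{eqn:witten}
q(\nabla\epsilon,\nabla\zeta)=b(\epsilon,\zeta):=\int_{\partial\Omega}\ip{\epsilon}{B\zeta}~.
\end{equation}
\end{lem}
\begin{proof}
The endomorphisms $a_i:=\nabla_i-\nabla_i^\Sigma$ are symmetric, and $\{a_i,\gamma^{ij}\}=\gamma(n)k_{il}\gamma^{lij}=0$. Hence the vector field $\ip{\epsilon}{\gamma^{ij}\Psi_j}e_i$ has divergence $\ip{\nabla_i\epsilon}{\gamma^{ij}\Psi_j}+\ip{\epsilon}{C\Psi}$. Integration over $\Omega$ gives
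\begin{equation}
q(\nabla\epsilon,\Psi)=(\epsilon,C\Psi)-\int_{\partial\Omega}\ip{\epsilon}{\gamma(\nu)\gamma^a\Psi_a}~.
\end{equation}
This proves both claims for smooth sections, since $C\circ\nabla=0$. The form $b$ is continuous on $H^{1/2}(\partial\Omega)$, so \eqref{eqn:witten} extends to $H^1(\Omega)$.
\end{proof}

Let $\AAA$ be the affine space of operators on $F$ which differ from $\slashed D_F$ by a smooth symmetric endomorphism. It contains $B$ and the reference operator $A_0:=\slashed D_F+\rho$, which is invertible because $A_0^2=\slashed D_F^2+1$.

\begin{defi}
For $A\in\AAA$ let $\sfl(A)$ be the spectral flow from $A_0$ to $A$, i.e.~the net number of eigenvalues which pass from $(-\infty,0]$ to $(0,\infty)$ along a path in $\AAA$. We write $\sfl(\partial\Omega):=\sfl(B)$.
\end{defi}

We use the standard properties of the spectral flow \cite{APS,Phillips}. It is homotopy invariant, so $\sfl(A)$ does not depend on the path. It is additive over the components of $F$ and non-decreasing in $A$. Moreover, for small $\delta>0$,
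\begin{equation}\label{eqn:shift}
\sfl(A-\delta)=\sfl(A)~,\qquad\sfl(A+\delta)=\sfl(A)+\dim\Ker A~.
\end{equation}

\begin{lem}\label{lem:sf}
The following statements hold.
\begin{itemize}
\item[(i)] If $w_\pm$ are smooth functions on $F$ with $w_+w_-<0$ everywhere, then $\sfl(B_0+w_+p_++w_-p_-)=0$.
\item[(ii)] If $D$ is even, then $\sfl(A)=\frac12\big(\eta(A)-\dim\Ker A\big)$ for all $A\in\AAA$.
\end{itemize}
\end{lem}
\begin{proof}
Proof of (i): We may assume that $F$ is connected. Let $\sigma=\pm1$ be the sign of $w_+$. Every operator on the straight path from $B_0+w_+p_++w_-p_-$ to $\slashed D_F+\sigma\rho$ has a definite anticommutator with $\rho$, and is therefore invertible. It remains to consider the path $\slashed D_F+s\rho$, $s\in[-1,1]$. Its endpoints are invertible and $\gamma(\nu)$ conjugates it to its negative, so its spectral flow vanishes.

Proof of (ii): We use the variation formula for the eta invariant, see \cite{APS} and \cite[Section 1.13]{Gilkey}. Along a smooth path $A_s$ in $\AAA$, the function $\frac12(\eta(A_s)-\dim\Ker A_s)-\sfl(A_s)$ is differentiable. Its derivative is a universal multiple of the coefficient of $t^{-1/2}$ in the small-$t$ expansion of $\mathrm{Tr}(\dot A_se^{-tA_s^2})$. As $\dot A_s$ is an endomorphism and $\dim F=D-2$ is even, only integer powers of $t$ occur, so the function is constant. It vanishes at $A_0$, which is invertible and has symmetric spectrum.
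\end{proof}

Finally, we recall a result on boundary value problems. The principal symbol of any $A\in\AAA$ is $\xi\mapsto\gamma(-\nu)^{-1}\gamma(\xi)$, so $A$ is adapted to $\DD$ in the sense of B\"ar and Ballmann. For $\lambda\in\bbR$, let $H^1_{A\leq\lambda}\subset H^1(\Omega)$ be the space of sections whose boundary value lies in the spectral subspace of $A$ for $(-\infty,\lambda]$. The following theorem is contained in \cite[Sections 4 and 6]{BB}.

\begin{theo}\label{theo:BB}
The operator $\DD_{A\leq\lambda}:H^1_{A\leq\lambda}\to L^2(\Omega)$ given by $\DD$ is Fredholm, and its kernel consists of smooth sections. The orthogonal complement of its range consists of the smooth $\chi$ with $\DD\chi=0$ for which $\gamma(\nu)\chi|_F$ lies in the spectral subspace of $A$ for $(\lambda,\infty)$.
\end{theo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:cauchy}Cauchy data and gauge invariance}

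For open $U\subseteq\Sigma$ we define the space of constrained Cauchy data
\begin{equation}
Z(U):=\big\{\Psi\in\Gamma_0^\infty(T^*U\otimes S):C\Psi=0\big\}~.
\end{equation}
By Lemma \ref{lem:witten}, $q(\nabla\epsilon,\Psi)=0$ for all smooth $\epsilon$ and all $\Psi\in Z(U)$. If $\nabla\epsilon$ has compact support, then it belongs to $Z(\Sigma)$, and therefore
\begin{equation}\label{eqn:null}
\|\nabla\epsilon\|=\|\DD\epsilon\|~.
\end{equation}

\begin{propo}\label{propo:data}
Pulling back $\Psi$ to $\Sigma$ induces an isomorphism from $(\EE,\tau)$ to $\big(Z(\Sigma)/\nabla\Gamma_0^\infty(S),q\big)$. Restriction to $\Sigma$ identifies the parallel spinors on $M$ with $\PP(\Sigma)$.
\end{propo}
\begin{proof}
The map is well-defined by \eqref{eqn:constraint}. In a frame with $e_0=n$, put $x:=\gamma^0\Psi_0$ and $y:=\gamma^i\Psi_i$. Then $\psi_\mu=\Psi_\mu-\frac12\gamma_\mu(x+y)$ and $\gamma^\mu\psi_\mu=-\frac{D-2}2(x+y)$, whence
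\[
\psi_\mu^\dagger\psi^\mu=\Big(\sum_i|\Psi_i|^2-|x|^2\Big)-\big(|y|^2-|x|^2\big)+\frac{D-2}4\,|x+y|^2~.
\]
So the integrand of \eqref{eqn:tau} is $\sum_i|\Psi_i|^2-|y|^2$, and $\tau$ corresponds to $q$.

Below we use the well-posedness of the Cauchy problem for $\slashed\nabla$, including its finite propagation speed \cite{BG}. Given an element of $Z(\Sigma)$, extend it by $\Psi_0=0$ and solve $\slashed\nabla\psi_\mu=0$ with the corresponding initial value. Then $u:=\nabla^\mu\psi_\mu$ satisfies $\slashed\nabla u=0$ and $(P\psi)^\mu=-\gamma^\mu u$. Equation \eqref{eqn:constraint} gives $u|_\Sigma=0$. Hence $u=0$ and $\psi\in\Sol$, which proves surjectivity.

Next we note that a solution with $\gamma^\mu\Psi_\mu=0$ and vanishing pull-back is zero. Indeed, in this case $\psi=\Psi$ vanishes along $\Sigma$, and $0=\gamma_\mu(P\psi)^\mu=(2-D)\nabla^\mu\psi_\mu$ implies $\slashed\nabla\psi_\mu=0$. Now suppose that the pull-back of a solution $\Psi$ is $\nabla\epsilon_0$. Solve $\slashed\nabla\epsilon=\gamma^\mu\Psi_\mu$ with $\epsilon|_\Sigma=\epsilon_0$. The preceding observation gives $\Psi=\nabla\epsilon$. If $\psi\in\Sol$ and $\epsilon_0$ has compact support, then $\epsilon$ has spacelike compact support, which proves injectivity. The case $\Psi=0$, $\epsilon_0\in\PP(\Sigma)$ proves the last statement.
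\end{proof}

We now show that $Z(U)$ is large enough to detect pure gauge configurations. This is a de Rham type statement for the connection $\nabla$, which is neither flat nor metric. The proof recovers a section from its derivative by integration along curves, an idea which is developed in much greater generality in \cite{IMOT}.

\begin{lem}\label{lem:derham}
Let $U\subseteq\Sigma$ be open and let $\Phi$ be a distributional section of $T^*U\otimes S$ with $q(\Phi,\Psi)=0$ for all $\Psi\in Z(U)$. Then $\Phi=\nabla\epsilon$ for a distributional section $\epsilon$. If $\Phi$ is smooth, so is $\epsilon$, and if $\Phi\in L^2_{\mathrm{loc}}$, then $\epsilon\in H^1_{\mathrm{loc}}$.
\end{lem}
\begin{proof}
We may assume that $U$ is connected. A basis $\chi_1,\dots,\chi_p$ of $\PP(U)$ spans a subbundle $S_0\subseteq S$. Let $\pi$ be the orthogonal projection onto $S_0^\perp$. We first construct an operator $L$ with $L\nabla\epsilon=\pi\epsilon$ for all smooth $\epsilon$.

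Fix $x_0\in U$. The fibre $(S_0)_{x_0}$ is the common fixed space of the holonomies at $x_0$, hence of the holonomies of finitely many smooth loops $c^r:[0,1]\to U$. As $U$ is oriented, there are smooth families of isometries $I_t^r:T_{x_0}U\to T_{c^r(t)}U$ with $I^r_0=I^r_1=\mathrm{id}$. For $x$ near $x_0$ we obtain loops $c_x^r(t):=\exp_{c^r(t)}(I_t^r\exp_{x_0}^{-1}x)$ based at $x$, and $x\mapsto c_x^r(t)$ is an open embedding for each $t$. Let $\Pi_t^r(x)$ be the parallel transport from $c^r_x(t)$ back to $x$. We set
\[
(L^r\Phi)(x):=\int_0^1\Pi_t^r(x)\,\Phi\big(\dot c_x^r(t)\big)\,\dd t~,\qquad\text{so that}\qquad L^r\nabla\epsilon=(\Pi_1^r-1)\epsilon~.
\]
The bundle map $(\Pi_1^r-1)_r$ vanishes on $S_0$. It is injective on $S_0^\perp$ at $x_0$, and hence near $x_0$. So there are smooth endomorphisms $M_r$ with $\sum_rM_r(\Pi_1^r-1)=\pi$ near $x_0$. Patching the operators $\sum_rM_rL^r$ by a locally finite partition of unity gives $L$. The change of variables $x\mapsto c_x^r(t)$ shows that the formal adjoint of $L$ maps $\Gamma_0^\infty$ continuously into $\Gamma_0^\infty$. Thus $L$ extends to a weakly continuous operator on distributions.

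Since $JZ(U)$ is the kernel of $\nabla^*$ in $\Gamma_0^\infty$, the Hahn-Banach theorem shows that $\Phi$ is the weak limit of a net $\nabla\epsilon_\alpha$ with smooth $\epsilon_\alpha$. Write $(1-\pi)\epsilon_\alpha=\sum_lu_{\alpha l}\chi_l$. Then
\[
\Phi-\nabla L\Phi=\lim_\alpha\sum_l\dd u_{\alpha l}\otimes\chi_l=\sum_l\beta_l\otimes\chi_l~,
\]
where the currents $\beta_l$ are weak limits of exact one-forms. They annihilate all closed $(d-1)$-forms of compact support, so $\beta_l=\dd u_l$ by de Rham's theorem for currents \cite[Chapter IV]{dR}. Hence $\Phi=\nabla(L\Phi+\sum_lu_l\chi_l)$. The regularity statements follow from the ellipticity of $\nabla^*\nabla$.
\end{proof}

For a domain $\Omega$ we set
\begin{equation}
\ZZ(\Omega):=\big\{\Psi\in L^2(\Omega):q(\nabla\epsilon,\Psi)=0\text{ for all }\epsilon\in H^1(\Omega)\big\}~.
\end{equation}

\begin{lem}\label{lem:dense}
Let $Y\subset\Omega$ be a closed, possibly empty, set of $(d-1)$-dimensional Hausdorff measure zero. Then the $L^2$-closure of $Z(\mathring\Omega\setminus Y)$ is $\ZZ(\Omega)$.
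\end{lem}
\begin{proof}
Put $U:=\mathring\Omega\setminus Y$. As $J$ is invertible, it suffices to show that $(JZ(U))^\perp=\nabla H^1(\Omega)$. The inclusion $\supseteq$ follows from $C=\nabla^*J$. Conversely, by Lemma \ref{lem:derham} any element of $(JZ(U))^\perp$ is of the form $\nabla\epsilon\in L^2(\Omega)$ with $\epsilon\in H^1_{\mathrm{loc}}(U)$.

Cover $\Omega$ by finitely many closed coordinate boxes, some with a face on $\partial\Omega$, and trivialise $S$ over them. Almost every coordinate line in such a box misses $Y$. Along almost every such line $\epsilon$ is locally absolutely continuous, and $|\partial_i\epsilon|\leq c(|\nabla\epsilon|+|\epsilon|)$. Start from a small subbox contained in $U$, on which $\epsilon$ is square-integrable, and apply Gronwall's inequality in the $d$ coordinate directions one after the other. This shows that $\epsilon$, and then each $\partial_i\epsilon$, is square-integrable on the whole box. The characterisation of Sobolev functions by absolute continuity on lines gives $\epsilon\in H^1(\Omega)$.
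\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:index}The negative index of a compact domain}

For a domain $\Omega$, let $\kappa(\Omega)$ be the negative index of $q$ on $Z(\mathring\Omega)$. The form $q$ is bounded on $L^2$, and negative definiteness of a finite-dimensional subspace is stable under small perturbations. By Lemma \ref{lem:dense}, $\kappa(\Omega)$ is therefore also the negative index on $\ZZ(\Omega)$, and on $Z(\mathring\Omega\setminus Y)$ for any $Y$ as in that lemma. We compute it in this section, starting with a general upper bound.

\begin{lem}\label{lem:upper}
Let $\mathcal N$ and $\ZZ$ be $q$-orthogonal spaces of square-integrable spinor-valued one-forms, with $q\leq0$ on $\mathcal N$. Then the negative index of $q$ on $\ZZ$ is at most $\dim(\tr\,\mathcal N)^\perp$.
\end{lem}
\begin{proof}
For $\Psi\in\ZZ$ and $\Phi\in\mathcal N$ we have
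\[
q(\Psi,\Psi)\geq q(\Psi-\Phi,\Psi-\Phi)\geq-\|\tr\,\Psi-\tr\,\Phi\|^2~.
\]
So $q(\Psi,\Psi)\geq0$ whenever the projection of $\tr\,\Psi$ to $(\tr\,\mathcal N)^\perp$ vanishes. The linear map sending $\Psi$ to this projection is thus injective on every negative definite subspace.
\end{proof}

\begin{lem}\label{lem:index}
For all $A\in\AAA$ we have $\ind\,\DD_{A\leq0}=-\sfl(A)$.
\end{lem}
\begin{proof}
The operator $A_0$ is invertible and anticommutes with $\gamma(\nu)$. By Theorem \ref{theo:BB}, the orthogonal complement of the range of $\DD_{A_0\leq0}$ equals its kernel, so its index is zero.

Let $A_s$ be the straight path from $A_0$ to $A$. Consider an interval of parameters $s$ on which some $\lambda>0$ is not an eigenvalue of $A_s$, and let $Q_s$ be the spectral projection for $(\lambda,\infty)$. The difference $Q_s-Q_{s'}$ is a constant multiple of
\[
\int_\bbR(A_s-\lambda-it)^{-1}(A_{s'}-A_s)(A_{s'}-\lambda-it)^{-1}\,\dd t~,
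\]
so $Q_s$ is norm continuous on $H^{1/2}(F)$. Since the trace map is onto, $\DD_{A_s\leq\lambda}$ has the same index as
\[
H^1(\Omega)\to L^2(\Omega)\oplus Q_sH^{1/2}(F)~,\qquad\epsilon\mapsto\big(\DD\epsilon,Q_s(\epsilon|_F)\big)~.
\]
For $s'$ near $s$, the map $Q_s$ identifies the range of $Q_{s'}$ with that of $Q_s$. Hence these operators form a continuous Fredholm family, and $\ind\,\DD_{A_s\leq\lambda}$ is constant on the interval.

Let $N_s$ be the number of eigenvalues of $A_s$ in $(0,\lambda]$. It is the codimension of $H^1_{A_s\leq0}$ in $H^1_{A_s\leq\lambda}$, so $\ind\,\DD_{A_s\leq0}=\ind\,\DD_{A_s\leq\lambda}-N_s$. On the other hand, $\sfl(A_s)-N_s$ is constant on the interval by the definition of spectral flow. Thus $\ind\,\DD_{A_s\leq0}+\sfl(A_s)$ is locally constant in $s$, and it vanishes at $s=0$.
\end{proof}

\begin{theo}\label{theo:domain}
For every domain $\Omega$,
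\begin{equation}
\kappa(\Omega)=\dim\mathrm{Coker}\,\DD_{B\leq0}=\dim\PP(\Omega)+\sfl(\partial\Omega)~.
\end{equation}
\end{theo}
\begin{proof}
Let $\mathcal C$ be the orthogonal complement of the range of $\DD_{B\leq0}$. By \eqref{eqn:witten}, $q\leq0$ on $\mathcal N:=\nabla H^1_{B\leq0}$. Lemma \ref{lem:upper}, applied to $\ZZ(\Omega)$, gives $\kappa(\Omega)\leq\dim\mathcal C$.

For the reverse inequality, let $X_+\subset H^{1/2}(F)$ be the positive spectral subspace of $B$. The form $b$ is a Hilbert space product on $X_+$ equivalent to that of $H^{1/2}(F)$. Choose a bounded linear extension operator $E:X_+\to H^1(\Omega)$. Let $\chi\in\mathcal C$. By \eqref{eqn:gammachi}, the bounded functional $\epsilon\mapsto q(\gamma\chi,\nabla\epsilon)=(1-d)(\chi,\DD\epsilon)$ on $H^1(\Omega)$ vanishes on $H^1_{B\leq0}$. It therefore descends to $H^1(\Omega)/H^1_{B\leq0}\simeq X_+$. The Riesz theorem provides a unique $\phi_\chi\in X_+$, linear in $\chi$, with
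\[
q(\gamma\chi,\nabla\epsilon)=b(\phi_\chi,\epsilon)\qquad\text{for all }\epsilon\in H^1(\Omega)~.
\]
By \eqref{eqn:witten}, $\Psi_\chi:=\gamma\chi-\nabla E\phi_\chi$ belongs to $\ZZ(\Omega)$. For $\chi\neq0$ we obtain
\[
q(\Psi_\chi,\Psi_\chi)=q(\gamma\chi,\Psi_\chi)=d(1-d)\|\chi\|^2-b(\phi_\chi,\phi_\chi)<0~.
\]
Hence $\kappa(\Omega)\geq\dim\mathcal C$.

If $\epsilon\in\Ker\,\DD_{B\leq0}$, then $\|\nabla\epsilon\|^2=b(\epsilon,\epsilon)\leq0$, so $\epsilon$ is parallel. Conversely, parallel sections lie in this kernel because their boundary values lie in $\Ker B$. Thus $\dim\mathcal C=\dim\PP(\Omega)-\ind\,\DD_{B\leq0}$, and Lemma \ref{lem:index} completes the proof.
\end{proof}

We draw two consequences which will be needed for the classification.

\begin{propo}\label{propo:convex}
Suppose that on each component of $\partial\Omega$ at least one of the two functions $\theta_+$, $\theta_-$ is everywhere positive. Then $\kappa(\Omega)=0$ and $\Ker B=\PP(\Omega)|_{\partial\Omega}$.
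\end{propo}
\begin{proof}
On a component with $\theta_+>0$, equation \eqref{eqn:Bsplit} gives $B+\delta\leq B_0-\delta p_++c\,p_-$ for small $\delta>0$ and large $c$. If $\theta_->0$, the same holds with $p_\pm$ exchanged. Lemma \ref{lem:sf} (i) and \eqref{eqn:shift} imply $\sfl(B)+\dim\Ker B\leq0$. Therefore $0\leq\kappa(\Omega)\leq\dim\PP(\Omega)-\dim\Ker B\leq0$.
\end{proof}

\begin{propo}\label{propo:isotopy}
Let $\Omega_t$, $t\in[0,T]$, be the images of a domain under a smooth isotopy of $\Sigma$, with boundary operators $B_t$. If $\dim\Ker B_t=\dim\PP(\Omega_t)$ for all $t$, then $\kappa(\Omega_t)$ is constant.
\end{propo}
\begin{proof}
Fix $t_0$. A negative definite subspace of $Z(\mathring\Omega_{t_0})$ of dimension $\kappa(\Omega_{t_0})$ is supported in a compact subset of $\mathring\Omega_{t_0}$. This subset lies in $\mathring\Omega_t$ for $t$ near $t_0$, so $\kappa(\Omega_t)\geq\kappa(\Omega_{t_0})$.

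Identify the $L^2$-spaces over $\partial\Omega_t$ unitarily by means of the isotopy. The $B_t$ and the reference operators then become continuous families of self-adjoint elliptic operators, and the reference operators are all invertible. By homotopy invariance, $\sfl(B_t)-\sfl(B_{t_0})$ is the spectral flow of the family $B_t$. For $t$ near $t_0$, this is the number of positive ones among the $\dim\Ker B_{t_0}$ eigenvalues which branch off from zero. The kernel of $B_t$ is accounted for by the same group of eigenvalues. Using the hypothesis and Theorem \ref{theo:domain}, we obtain
\[
\kappa(\Omega_t)=\sfl(B_t)+\dim\Ker B_t\leq\sfl(B_{t_0})+\dim\Ker B_{t_0}=\kappa(\Omega_{t_0})~.
\]
So $\kappa(\Omega_t)$ is locally constant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:positivity}Classification of the backgrounds of positive type}

We can now state and prove our main result.

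\begin{theo}\label{theo:main}
Consider the Rarita-Schwinger gauge field on a globally hyperbolic Ricci-flat spin spacetime $M$, and let $\Sigma$ be any smooth spacelike Cauchy surface. Then the following statements hold.
\begin{itemize}
\item[(i)] The radical of $\tau$ is isomorphic to the cokernel of the restriction map $\PP(\Sigma)\to\PP_\infty$.
\item[(ii)] Let $\Sigma$ be non-compact and let $\Omega_j\subset\mathring\Omega_{j+1}$ be any exhaustion by domains. Then the integers $\dim\PP(\Omega_j)+\sfl(\partial\Omega_j)$ are non-negative and non-decreasing, and
\begin{equation}\label{eqn:main}
\kappa=\lim_{j\to\infty}\big(\dim\PP(\Omega_j)+\sfl(\partial\Omega_j)\big)\in\{0,1,\dots,\infty\}~.
\end{equation}
For even $D$ this is \eqref{eqn:intro}. The theory is of positive type if and only if all these integers vanish and $\PP(\Sigma)\to\PP_\infty$ is onto.
\item[(iii)] Let $\Sigma$ be non-compact and $D\geq4$. The theory is of positive type if and only if, for every full domain $\Omega$, every solution of $B\phi=0$ on $\partial\Omega$ is the boundary value of a parallel spinor on $\Omega$.
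\item[(iv)] If $(\Sigma,h)$ is complete, then $\kappa\leq\dim\big(\PP(\Sigma)\cap L^2\big)$.
\item[(v)] If $\Sigma$ is compact, then $\tau$ is non-degenerate and $\kappa=\dim\PP(\Sigma)$. The theory is of positive type if and only if $M$ has no non-zero parallel spinor.
\end{itemize}
\end{theo}
\begin{proof}
We use Proposition \ref{propo:data} throughout.

\medskip
Proof of (i): By Lemma \ref{lem:derham}, the radical of $q$ on $Z(\Sigma)$ is $\nabla\mathcal R$, where $\mathcal R$ is the space of smooth $\epsilon$ for which $\nabla\epsilon$ has compact support. The radical of $\tau$ is therefore $\nabla\mathcal R/\nabla\Gamma_0^\infty(S)\simeq\mathcal R/(\Gamma_0^\infty(S)+\PP(\Sigma))$. Finally, $\mathcal R/\Gamma_0^\infty(S)\simeq\PP_\infty$, since any element of $\PP_\infty$ can be extended to $\Sigma$ with a cutoff function.

\medskip
Proof of (ii): The space $Z(\Sigma)$ is the increasing union of the $Z(\mathring\Omega_j)$. Dividing by a subspace of the radical does not change the negative index. Hence $\kappa(\Omega_j)$ increases to $\kappa$, and the claims follow from Theorem \ref{theo:domain}, Lemma \ref{lem:sf} (ii) and part (i).

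\medskip
Proof of (iii): Suppose first that the theory is of positive type. Let $\Omega$ be full, let $\phi\in\Ker B$, and let $\epsilon$ be a smooth extension of $\phi$ to $\Omega$. By \eqref{eqn:witten}, $\Psi:=\nabla\epsilon$ lies in $\ZZ(\Omega)$ and $q(\Psi,\Psi)=0$. We extend $\Psi$ by zero. By Lemma \ref{lem:dense} it belongs to the $L^2$-closure of $Z(\Sigma)$, on which $q\geq0$. The Cauchy-Schwarz inequality shows that $\Psi$ is $q$-orthogonal to $Z(\Sigma)$. Lemma \ref{lem:derham} then gives $\Psi=\nabla\zeta$ with $\zeta\in H^1_{\mathrm{loc}}(\Sigma)$.

The section $\zeta$ is parallel on $\Sigma\setminus\Omega$. By (i), after subtracting an element of $\PP(\Sigma)$, it vanishes outside a compact set. As $\Omega$ is full, it then vanishes on all of $\Sigma\setminus\Omega$, so its trace on $\partial\Omega$ is zero. Thus $\epsilon-\zeta$ is parallel on $\Omega$ and has boundary value $\phi$.

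Conversely, suppose that the condition on zero modes holds. Let $\zeta$ be parallel outside a compact set. Choose a domain $\Omega$ containing this set in its interior. By adding the relatively compact components of its complement, we may assume that $\Omega$ is full. Then $\zeta|_{\partial\Omega}\in\Ker B$ extends to a parallel spinor on $\Omega$, which together with $\zeta$ defines an element of $\PP(\Sigma)$. By (i), the radical vanishes.

It remains to show that $\kappa(\Omega)=0$ for every domain $\Omega$. The idea is to remove a set of codimension two and to deform what remains into a thin neighbourhood of a graph. Choose a self-indexing Morse function $f:\Omega\to[0,d+1]$ with regular level set $\partial\Omega=f^{-1}(d+1)$, and a gradient-like vector field which has the standard form in Morse charts \cite[Section 4]{Milnor}. Extend the negative of this field to a compactly supported vector field on $\Sigma$, and let $\varphi_t$ be its flow.

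Let $Y\subset\Omega$ be the set of points which flow to a critical point of index at least two. It is a finite union of submanifolds of codimension at least two. It is closed, because $\Omega\setminus Y$ consists of the points whose orbits enter $\{f<3/2\}$. The set
\[
G:=\bigcap_{t\geq0}\varphi_t\big(\{f\leq3/2\}\big)
\]
is the graph formed by the minima of $f$ and the unstable curves of the critical points of index one. It is connected, since $\{f\leq3/2\}$ is. In the Morse charts at the minima its edges are distinct straight rays. As $d\geq3$, Lemma \ref{lem:graph} provides a domain $\Omega'$ with $G\subset\mathring\Omega'$ whose boundary is connected and satisfies $H>|\tr_{\partial\Omega'}k|$. Proposition \ref{propo:convex} gives $\kappa(\Omega')=0$. Moreover, $\Omega'$ is full, because its complement is connected and $\Sigma$ is not compact.

Assume now that $\kappa(\Omega)>0$. By Lemma \ref{lem:dense} there is a $\Psi\in Z(\mathring\Omega\setminus Y)$ with $q(\Psi,\Psi)<0$. Its support is compact and disjoint from $Y$, so $\varphi_T$ maps it into $\mathring\Omega'$ for large $T$. Hence $\kappa(\varphi_{-T}(\Omega'))>0$. But all the domains $\varphi_{-t}(\Omega')$ are full, so Proposition \ref{propo:isotopy} gives $\kappa(\varphi_{-T}(\Omega'))=\kappa(\Omega')=0$. This is a contradiction.

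\medskip
Proof of (iv): We apply Lemma \ref{lem:upper} to $\mathcal N=\nabla\Gamma_0^\infty(S)$ and $\ZZ=Z(\Sigma)$. An element $\chi$ of $(\DD\Gamma_0^\infty(S))^\perp$ is square-integrable and solves $\DD\chi=0$, so it is smooth. By completeness there are $f_j\in C_0^\infty(\Sigma)$ with $|\dd f_j|\leq1/j$ which are eventually equal to $1$ on every compact set. By \eqref{eqn:null},
\[
\|\nabla(f_j\chi)\|=\|\DD(f_j\chi)\|=\|\gamma(\dd f_j)\chi\|\leq\|\chi\|/j~.
\]
Hence $\chi$ is parallel, and we have shown that
\begin{equation}\label{eqn:coker}
(\DD\Gamma_0^\infty(S))^\perp=\PP(\Sigma)\cap L^2~.
\end{equation}

\medskip
Proof of (v): Here $\PP_\infty=0$, so $\tau$ is non-degenerate by (i), and $\kappa\leq\dim\PP(\Sigma)$ by (iv). For $\chi\in\PP(\Sigma)$, equation \eqref{eqn:gammachi} gives $q(\gamma\chi,\nabla\epsilon)=(1-d)(\chi,\DD\epsilon)=0$ for all smooth $\epsilon$, i.e.~$\gamma\chi\in Z(\Sigma)$. By \eqref{eqn:gammachi} again, these elements form a negative definite subspace of dimension $\dim\PP(\Sigma)$.
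\end{proof}

\begin{rem}
For compact $\Sigma$, part (v) and \eqref{eqn:coker} show that the sufficient condition of \cite[Theorem 6.1 (iv)]{HS} is also necessary. The exceptional backgrounds are rare. Ammann and Gl\"ockle \cite{AG} proved that $\Ker\,\DD\neq0$ forces $\pi_1(\Sigma)$ to be virtually solvable. According to Szabados \cite{Szabados}, for $D=4$ it occurs only if the spacetime is flat and $\Sigma$ is a torus.
\end{rem}

The following corollary gives two classes of backgrounds of positive type. The first shows that any failure of positivity is a non-local phenomenon.

\begin{cor}\label{cor:positive}
The following statements hold.
\begin{itemize}
\item[(i)] If $\Omega$ satisfies the hypothesis of Proposition \ref{propo:convex}, then the theory on the domain of dependence of $\mathring\Omega$ is of positive type. In particular, every point of $M$ has a globally hyperbolic neighbourhood on which the theory is of positive type.
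\item[(ii)] Let $\Sigma$ be the union of a domain and finitely many ends $[1,\infty)\times F$ attached along its boundary components. Suppose that on each end there are smooth functions $a(r)>0$ and $\Lambda(r)$ such that $h$ is uniformly equivalent to $\dd r^2+a^2h_F$ for some metric $h_F$ on $F$, and
\[
|k(\partial_r,\cdot\,)|\leq\Lambda'~,\qquad\int_1^\infty e^{\Lambda}a^{1-d}\,\dd r<\infty~.
\]
Then the theory is of positive type.
\end{itemize}
\end{cor}
\begin{proof}
Proof of (i): We apply Theorem \ref{theo:main} to the Cauchy surface $\mathring\Omega$. Its negative index is $\kappa(\Omega)=0$. A spinor which is parallel near $\partial\Omega$ has its boundary value in $\Ker B=\PP(\Omega)|_{\partial\Omega}$. It thus extends to a parallel spinor on $\Omega$, and the radical vanishes. Small geodesic balls in a Cauchy surface satisfy $\theta_\pm>0$, which gives the last claim.

Proof of (ii): The surface $\Sigma$ is complete. By \eqref{eqn:sen}, $\big|\partial_r|\epsilon|\big|\leq|\nabla_r\epsilon|+\frac12\Lambda'|\epsilon|$ on each end. A non-zero parallel spinor therefore satisfies $|\chi|^2\geq c\,e^{-\Lambda}$ there, with $c>0$. The hypothesis and the Cauchy-Schwarz inequality imply $\int_1^\infty e^{-\Lambda}a^{d-1}\dd r=\infty$. So $\PP(\Sigma)\cap L^2=0$ and $\kappa=0$.

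Let $\epsilon$ be smooth, and parallel for $r\geq r_0$. By \eqref{eqn:coker} there are $\zeta_j\in\Gamma_0^\infty(S)$ with $\DD\zeta_j\to\DD\epsilon$ in $L^2$. By \eqref{eqn:null}, $\nabla(\epsilon-\zeta_j)\to0$ in $L^2$. Integrating the above differential inequality gives, for $r\geq r_0$ and $y\in F$,
\[
e^{\Lambda(r)}|\zeta_j(r,y)|^2\leq\int_{r_0}^\infty e^\Lambda a^{1-d}\,\dd s\;\int_{r_0}^\infty|\nabla_r\zeta_j(s,y)|^2a^{d-1}\,\dd s~.
\]
Hence $\zeta_j\to0$ in $L^2(O)$, where $O:=\{r_0<r<r_0+1\}$. Let $\Omega$ be the complement of $\{r>r_0+1\}$. Since a parallel section of $\Omega$ which vanishes on $O$ is zero, Rellich's theorem yields $\|\zeta\|_{H^1(\Omega)}\leq c(\|\nabla\zeta\|_{L^2(\Omega)}+\|\zeta\|_{L^2(O)})$. Thus $\epsilon-\zeta_j$ converges in $H^1(\Omega)$ to a parallel spinor which equals $\epsilon$ on $O$. So $\PP(\Sigma)\to\PP_\infty$ is onto.
\end{proof}

For $D\geq4$, $a=r$ and bounded $\Lambda$, part (ii) contains the asymptotically flat case of \cite[Theorem 6.1 (iii)]{HS}, without any decay of the metric or conditions on derivatives. The choice $a=e^r$, $\Lambda=cr$ with $c<d-1$ covers hyperboloidal ends.

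We close with two examples in $D=4$ in which $\kappa$ is computed exactly.

\begin{ex}[Schwarzschild spacetime]
Let $m\neq0$, $w(r):=\sqrt{1-2m/r}$ and $r_0\geq\max(0,2m)$. Let $M$ be the domain of dependence of $\Sigma=\{t=0,\ r>r_0\}$ in the Schwarzschild spacetime of mass $m$. This Cauchy surface is incomplete and has $k=0$. On the sphere of area radius $r$, the operator $\slashed D_F$ has the eigenvalues $\pm j/r$, $j=1,2,\dots$, each with multiplicity $4j$. On the outer and inner boundary of a shell $r_1\leq r\leq r_2$ we have $B=\slashed D_F-w/r$ and $B=\slashed D_F+w/r$, respectively.

Every shell contains a sphere on which $w$ is not an integer, so that $B$ is invertible. Hence no shell carries a parallel spinor, and $\tau$ is non-degenerate. The path from $A_0$ to $\slashed D_F$ consists of invertible operators. Theorem \ref{theo:domain} therefore gives
\[
\kappa\big(\{r_1\leq r\leq r_2\}\big)=\sum_{1\leq j<w(r_1)}4j\;-\sum_{1\leq j\leq w(r_2)}4j~.
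\]
For $m>0$ both sums are empty and the theory is of positive type. For $m<0$ we obtain
\[
\kappa=\sum_{2\leq j<w(r_0)}4j~.
\]
In this case the theory is of positive type if and only if $r_0\geq\frac23|m|$, and $\kappa=\infty$ for $r_0=0$.
\end{ex}

\begin{ex}[A plane wave with a complete Cauchy surface]
Consider the Ricci-flat metric
\[
g=-2\,\dd u\,\dd v+\cos^2\!u\,\dd x^2+\cosh^2\!u\,\dd y^2~,\qquad|u|<\tfrac\pi2~,\quad v\in\bbR~,\quad x,y\in\bbR/\mathbb Z~.
\]
We take the spin structure in which the frame $\partial_u$, $\partial_v$, $e_x=\partial_x/\cos u$, $e_y=\partial_y/\cosh u$ lifts. The function $v+\tan u$ has timelike gradient. Let $\Sigma$ be its zero set and $M$ the domain of dependence of $\Sigma$. The induced metric is $2\cos^{-2}\!u\,\dd u^2+\cos^2\!u\,\dd x^2+\cosh^2\!u\,\dd y^2$, so $\Sigma$ is complete and non-compact.

In the above frame the spin connection is a combination of $\gamma(e_x)\gamma(\partial_v)$ and $\gamma(e_y)\gamma(\partial_v)$. Hence the constant spinors in the two-dimensional kernel of $\gamma(\partial_v)$ are parallel. For $u\neq0$, the holonomy around the $x$-circle is $1+c\,\gamma(e_x)\gamma(\partial_v)$ with $c\neq0$, and it fixes only this kernel. So $\dim\PP(\Omega)=2$ for $\Omega=\{|u|\leq u_1\}$, $0<u_1<\frac\pi2$.

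On each boundary torus, one of the null normals $\nu\pm n$ is proportional to $\partial_v$ and has zero expansion. The other one points towards increasing $|u|$ and has negative expansion, because the area $\cos u\cosh u$ decreases with $|u|$. By \eqref{eqn:Bsplit}, Lemma \ref{lem:sf} (i) applies to $B-\delta$ for small $\delta>0$, and \eqref{eqn:shift} gives $\sfl(\partial\Omega)=0$. Formula \eqref{eqn:main} yields $\kappa=2$. Thus $\tau$ can be indefinite on a complete non-compact Cauchy surface, and the bound in Theorem \ref{theo:main} (iv) is attained here.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{\label{app:graphs}Neighbourhoods of graphs with large mean curvature}

The following lemma is a variant of the handle attachment of Lawson and Michelsohn \cite{LM}. We include a proof because we need the mean curvature to be large, and not just positive.

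\begin{lem}\label{lem:graph}
Let $d\geq3$. Let $G\subset\Sigma$ be a finite connected graph with smoothly embedded edges, such that in some chart around each vertex the edges leave along distinct straight rays. Then every neighbourhood of $G$ contains domains $\Omega'$ with $G\subset\mathring\Omega'$, connected boundary and arbitrarily large $\min H$.
\end{lem}
\begin{proof}
We normalise the charts linearly so that $h$ is Euclidean at the vertices, and first build a Euclidean model for each vertex. Consider a hypersurface of revolution about a ray. Let $s$ be the distance from the axis and $\beta$ the $\partial_s$-component of the outer unit normal. Where the profile is a graph over $s$, the mean curvature is $s^{2-d}\mu'(s)$ with $\mu:=s^{d-2}\beta$. The unit sphere has $\mu=s^{d-1}$.

Choose $s_0<1/2$ so small that the $s_0$-tubes about the rays at each vertex are disjoint outside the ball of radius $1/2$. Choose $\delta>0$ with $(2\delta)^{d-2}<s_0^{d-1}$. The cylinder $s=\delta$ has positive mean curvature. We bend one of its ends slightly and smoothly outwards, keeping the mean curvature positive, so that this end becomes a graph over an interval $(\delta,\delta']$ with $\delta'<2\delta$ and $0<\beta<1$. Since $\mu(\delta')<s_0^{d-1}$, we can extend $\mu$ smoothly to $(\delta,s_0]$ such that $\mu'>0$, $0<\mu<s^{d-2}$, and $\mu=s^{d-1}$ near $s_0$. After a translation along the axis, this gives a neck of positive mean curvature which joins the unit sphere to the cylinder. The model is the unit ball with the cap $s\leq s_0$ around each ray replaced by such a neck.

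Given $\varepsilon>0$, choose a metric $h'$ which is Euclidean in the charts near the vertices and $\varepsilon$-close to $h$ in $C^0$. For small $R>0$, let $\Omega'$ consist of the models scaled by $R$ near the vertices and of the $h'$-tubes of radius $R\delta$ around the edges. These pieces fit together smoothly, and the boundary is connected because $d\geq3$. With respect to $h'$ and for small $R$, the second fundamental form is bounded by $c_1/R$ and the mean curvature is at least $c_2/R$, where $c_1,c_2>0$ depend only on the models. Passing from $h'$ to $h$ changes the mean curvature by at most $c_3\varepsilon/R+O(1)$ as $R\to0$, with $c_3$ depending only on $c_1$ and $d$. We now fix $\varepsilon<c_2/(2c_3)$ and let $R\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
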